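\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\cond}[1]{(\mathrm{C}_{#1})}

\title[Parabolic equations with singular gradient terms]{Necessary and sufficient conditions for the solvability of parabolic equations with singular gradient terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear parabolic equations, singular lower order terms, natural growth, nonexistence}

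\begin{document}

\begin{abstract}
We study parabolic problems modelled on
$$
\left\{
\begin{array}{cl}
u'-\Delta_p u+g(u)|\D u|^p=f &\mbox{in $(0,T)\times\Om$,}\\[1ex]
u(0,x)=u_0(x) &\mbox{in $\Om$,}\\[1ex]
u(t,x)=0 &\mbox{on $(0,T)\times\partial\Om$,}
\end{array}\right.
$$
where $p>1$, the data are nonnegative and integrable, and $g\ge0$ is any continuous function on $(0,\infty)$. We characterize the functions $g$ for which the problem is solvable for all data, for locally positive $u_0$, and for locally positive $u_0$ and $f$. If $g(s)=Bs^{-\gamma}$, $p>2$, $f=0$ and $u_0$ is locally positive, a solution exists if and only if $\gamma<p-1$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy--Dirichlet problem, with zero boundary values, for equations such as
\begin{equation}\label{model}
u'-\Delta_p u+B\frac{|\D u|^p}{u^\gamma}=f\qquad\mbox{in $(0,T)\times\Om$,}
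\end{equation}
where $\Om\subset\R^N$ is bounded and open, $p>1$, $B,\gamma>0$, and $u'$ is the time derivative. The boundary condition forces $u$ towards the singular value $0$. We ask how strong the singularity can be before solutions cease to exist.

For the stationary equation with $p=2$ and a source locally bounded away from zero, the threshold is $\gamma=2$, see \cite{a6}. General nonnegative sources were treated in \cite{b,m} for $\gamma<1$, and for $\gamma=1$ with $B$ small.

For the evolution problem, the case $p=2$, $\gamma<1$ is studied in \cite{mape}, and problems with smooth strictly positive sources in \cite{xy,xly}. The closest work to ours is that of Dall'Aglio, Orsina and Petitta \cite{dop}. They take $\gamma=1$, $f=0$, a general Leray--Lions operator and a bounded initial datum $u_0\ge c>0$. They prove existence for $p>2$, and for $p=2$ with $B<1$. For $p=2$ and $B\ge1$ they show that a natural approximating sequence collapses to zero, and for $p<2$ they discuss extinction in finite time. Later contributions deal with unbounded data and other principal parts (see \cite{mm}, and \cite{ees}, where $\gamma<1$), or with gradient terms of the opposite sign \cite{mo}. After a change of unknown, \eqref{model} is also related to solutions of nonlinear diffusion equations that blow up on the boundary, for which we refer to \cite{cv,mp}.

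\medskip
Our aim is to determine the exact range of solvability, for every $p>1$. For \eqref{model} with nonnegative $L^1$ data the answer is as follows; ``locally positive'' means bounded away from zero at positive distance from $\partial\Om$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
class of data & solvable for all such data if and only if\\ \hline
arbitrary $u_0$ and $f$ & $\gamma<1$, or $\gamma=1$ and $B<\min\{1,p-1\}$\\
$u_0$ locally positive, $p\le2$ & $\gamma<1$, or $\gamma=1$ and $B<p-1$\\
$u_0$ locally positive, $p>2$ & $\gamma<p-1$\\
$u_0$ and $f$ locally positive & $\gamma<p$
\end{tabular}
\end{center}
Outside the ranges in the second and third lines, the problem with $f=0$ has no solution for any $u_0\not\equiv0$, on any time interval. Outside the range in the last line, it has no solution for any nontrivial data. In fact we replace $Bs^{-\gamma}$ by an arbitrary continuous function $g\ge0$, with no monotonicity or growth assumption, and we allow operators with measurable coefficients. The thresholds then become three members of one scale of integral conditions on $g$.

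The main step for existence is a lower bound in the interior. We cut the range of $u$ into intervals on which $g$ has integral one. On each of them the equation behaves like one without lower order term, and the classical energy estimates for finite speed of propagation and dead cores \cite{ads,dib} apply. Using these estimates in cones rather than cylinders, and adding the losses over all intervals, gives the exact condition. Nonexistence follows from suitable test functions and the Poincar\'e inequality.

\medskip
Section \ref{s2} contains the assumptions, the two main theorems and the approximation scheme. Existence is proved in Sections \ref{s3} and \ref{s4}, and nonexistence in Section \ref{s5}. Section \ref{s6} gives examples.

\subsection*{Notations.} We write $Q=(0,T)\times\Om$, $\Gamma=(0,T)\times\partial\Om$ and $Q_\omega=(0,T)\times\omega$. A function on $\Om$ (on $Q$) is \emph{locally positive} if, for each $\omega\subset\subset\Om$, it has a positive essential infimum on $\omega$ (on $Q_\omega$). Constants $C$ may vary, but never depend on the index of a sequence. We set $T_k(s)=\max(-k,\min(s,k))$ and $G_k(s)=s-T_k(s)$.

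We denote by $\mathcal S$ the space of all $S\in C^2([0,\infty))$ such that $S(0)=0$ and $S'(s)=0$ for large $s$. For $k\ge1$ we fix $S_k\in\mathcal S$ with $S_k'=1$ on $[0,k]$, $S_k'=0$ on $[k+1,\infty)$ and $-2\le S_k''\le0$.

\section{Setting of the problem and main results}\label{s2}

Consider
\begin{equation}\label{pro}
\left\{
\begin{array}{cl}
u'-\dive a(t,x,\D u)+H(t,x,u,\D u)=f &\mbox{in $Q$,}\\[1ex]
u(0,x)=u_0(x) &\mbox{in $\Om$,}\\[1ex]
u(t,x)=0 &\mbox{on $\Gamma$,}
\end{array}\right.
\end{equation}
under the following standing assumptions:
\begin{itemize}
\item $\Om\subset\R^N$ is any bounded open set, $N\ge2$, $T>0$ and $p>1$;
\item $a:Q\times\R^N\to\R^N$ is a Carath\'eodory function and, for some $\alpha,\beta>0$, a.e.\ $(t,x)$ and all $\xi\neq\xi_*$,
\begin{gather}
a(t,x,\xi)\cdot\xi\ge\alpha|\xi|^p,\qquad |a(t,x,\xi)|\le\beta|\xi|^{p-1},\label{a1}\\
(a(t,x,\xi)-a(t,x,\xi_*))\cdot(\xi-\xi_*)>0;\label{a2}
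\end{gather}
\item $H:Q\times(0,\infty)\times\R^N\to[0,\infty)$ is a Carath\'eodory function, extended by $H=0$ for $s\le0$;
\item $u_0\in L^1(\Om)$ and $f\in L^1(Q)$ are nonnegative.
\end{itemize}
Given a continuous $g:(0,\infty)\to[0,\infty)$, we will assume one of the inequalities
\begin{align}
H(t,x,s,\xi)&\le g(s)\,a(t,x,\xi)\cdot\xi,\label{Hup}\\
H(t,x,s,\xi)&\ge g(s)\,a(t,x,\xi)\cdot\xi,\label{Hlow}
\end{align}
for a.e.\ $(t,x)$, all $s>0$ and all $\xi$. From now on we omit $(t,x)$.

Since the data are only integrable, we use renormalized solutions, as in \cite{bm}. The gradient is defined by $\D T_k(u)=\chi_{\{u<k\}}\D u$, and we abbreviate $D=a(\D u)\cdot\D u$.

\begin{definition}\label{def}
A solution of \eqref{pro} is a nonnegative $u\in C([0,T];L^1(\Om))$ with $u(0)=u_0$ such that $T_k(u)\in L^p(0,T;W^{1,p}_0(\Om))$ for all $k>0$, $H(u,\D u)\in L^1(Q_\omega)$ for all $\omega\subset\subset\Om$,
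\begin{equation}\label{tail}
\lim_{k\to\infty}\int_{\{k<u<k+1\}}D=0,
\end{equation}
and $R_S(\vp)=0$ for all $S\in\mathcal S$ and $\vp\in C^1_c([0,T)\times\Om)$, where
\begin{multline*}
R_S(\vp)=-\int_QS(u)\vp'-\int_\Om S(u_0)\vp(0)+\int_QS'(u)a(\D u)\cdot\D\vp\\
+\int_Q\big[S''(u)D+S'(u)\big(H(u,\D u)-f\big)\big]\vp .
\end{multline*}
\end{definition}

If $u$ and $u_0$ are bounded, we may take $S(s)=s$ on their range, so $u$ is an ordinary weak solution in $L^p(0,T;W^{1,p}_0(\Om))$. Conversely, by Lemma \ref{chain} below, the weak solutions considered in \cite{dop} satisfy Definition \ref{def}.

We associate with $g$ the functions
$$
E(s)=\exp\Big(\int_s^1g\Big)\quad(s>0),\qquad V(s)=\int_s^1E,\quad \ell(s)=\frac{V(s)}{E(s)}\quad(0<s<1),
$$
and, for $r>0$, the condition
\begin{equation}\tag{$\mathrm C_r$}
\int_0^{1/2}\frac{ds}{\ell(s)^r}<\infty .
\end{equation}
The function $E$ is nonincreasing, so $\ell\le1$ and $\cond r$ becomes stronger as $r$ increases. Put $r_0=\max\{1,\frac1{p-1}\}$. Our main results are the following.

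\begin{theorem}\label{ex}
Assume \eqref{Hup}. Problem \eqref{pro} has a solution $u$, with $H(u,\D u)\in L^1(Q)$, in each of the following cases:
\begin{enumerate}
\item[(i)] $\cond{r_0}$ holds;
\item[(ii)] $\cond{1/(p-1)}$ holds and $u_0$ is locally positive;
\item[(iii)] $\cond{1/p}$ holds and $u_0$, $f$ are locally positive.
\end{enumerate}
In case {\rm(ii)} with $p\ge2$, and in case {\rm(iii)}, $u$ is locally positive. If $u_0$ and $f$ are bounded, so is $u$.
\end{theorem}

\begin{theorem}\label{nonex}
Assume \eqref{Hlow}.
\begin{enumerate}
\item[(i)] If $\cond{r_0}$ fails, there is a compact set $K\subset\Om$ such that \eqref{pro} has no solution for $u_0=\frac12\chi_K$ and $f=0$.
\item[(ii)] If $\cond{1/(p-1)}$ fails, $f=0$ and $u_0\not\equiv0$, then \eqref{pro} has no solution.
\item[(iii)] If $\cond{1/p}$ fails, then \eqref{pro} has no solution unless $u_0\equiv0$ and $f\equiv0$.
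\end{enumerate}
\end{theorem}

Thus, for $H=g(s)a\cdot\xi$, each of the three conditions is necessary and sufficient for solvability in the corresponding class of data.

\begin{remark}
The assumption $H\le B|\xi|^p/s$ of \cite{dop} implies \eqref{Hup} with $g(s)=B/(\alpha s)$. Then $\cond{1/(p-1)}$ holds if $p>2$, or if $p\le 2$ and $B<\alpha(p-1)$; see Example \ref{power}. Hence Theorem \ref{ex}(ii) contains the main theorem of \cite{dop}. For $p<2$ we claim no lower bound on $u$ in cases (i) and (ii), where extinction may occur. We do not address uniqueness.
\end{remark}

\begin{remark}
Since $\ell'=g\ell-1$, a profile with $U'=(\lambda\ell(U))^{1/(p-1)}$ gives a travelling wave $U(x_1-\lambda t)$ of $u'-\Delta_pu+g(u)|\D u|^p=0$. Condition $\cond{1/(p-1)}$ says that this wave reaches zero at finite distance. Criteria of this kind are classical for finite speed of propagation, see \cite{gk}. We will not use these waves, since they are not barriers for general $a$.
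\end{remark}

\subsection{The conditions $\cond r$}

If $\int_0^1g<\infty$, then $E$ is bounded and every $\cond r$ holds. Otherwise we choose $1=s_0>s_1>\dots\to0$ with $\int_{s_j}^1g=j$, and we set
$$
I_j=(s_{j+1},s_j),\qquad \delta_j=s_j-s_{j+1}.
$$
Note that $\e^j\le E\le\e^{j+1}$ on $I_j$.

\begin{lemma}\label{conds}
\begin{enumerate}
\item[(a)] For $r\ge1$, $\cond r$ is equivalent to $\int_0^1E^r<\infty$.
\item[(b)] For $r<1$ and $\int_0^1g=\infty$, $\cond r$ is equivalent to $\sum_j\delta_j^{1-r}<\infty$.
\item[(c)] For $r<1$ and $g$ nonincreasing near $0$, $\cond r$ is equivalent to $\int_0^1g^r<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $V\ge\frac12$ on $(0,\frac12]$, so $\int_0^1E^r<\infty$ implies $\cond r$. Conversely $\cond r$ implies $\cond1$. Since $1/\ell=-(\log V)'$, this means that $V$ is bounded, and then $E^r\le C\ell^{-r}$.

(b) On $I_j$ we have $\ell(s)\ge(s_j-s)/\e$, so $\int_{I_j}\ell^{-r}\le C\delta_j^{1-r}$. This gives one implication, and shows that $\ell^{-r}$ is integrable near $1$. On $I_j$ we also have $\ell\le\ell_j:=\sum_{i\le j}\e^{i+1-j}\delta_i$. By subadditivity of $x^{1-r}$, $\sum_{j\le J}\ell_j^{1-r}\le C\sum_{j\le J}\delta_j^{1-r}$. H\"older's inequality then yields
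$$
\sum_{j\le J}\delta_j^{1-r}=\sum_{j\le J}(\delta_j\ell_j^{-r})^{1-r}(\ell_j^{1-r})^r
\le\Big(\int_0^1\ell^{-r}\Big)^{1-r}\Big(C\sum_{j\le J}\delta_j^{1-r}\Big)^r,
$$
and the converse follows.

(c) We may assume $\int_0^1g=\infty$. For large $j$ we have $g\le1/\delta_{j+1}$ on $I_j$. Together with $\int_{I_j}g=1$ and H\"older's inequality, this gives $\delta_{j+1}^{1-r}\le\int_{I_j}g^r\le\delta_j^{1-r}$. Now use (b).
\end{proof}

\subsection{The approximating problems}

Until the end of Section \ref{s4} we assume \eqref{Hup}. We also assume $\int_0^1g=\infty$. This is no restriction: otherwise we add $1/(s\log(\e/s))$ to $g$ on $(0,1]$, and $1$ on $(1,\infty)$. Then $E(s)\le C\log(\e/s)$ on $(0,1]$, so every $\cond r$ still holds.

Let $\tau_n(s)=T_1((ns-1)^+)$ and
$$
g_n=\tau_ng,\qquad E_n(s)=\exp\Big(\int_s^1g_n\Big),\qquad f_n=T_n(f),\qquad u_{0n}=T_n(u_0).
$$
Then $g_n=0$ on $[0,\frac1n]$, $1\le E_n\le E$ on $(0,1]$, and $E_n=E$ on $[\frac2n,\infty)$. Consider
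\begin{equation}\label{pron}
\left\{
\begin{array}{cl}
u_n'-\dive a(\D u_n)+\tau_n(u_n)T_n(H(u_n,\D u_n))=f_n &\mbox{in $Q$,}\\[1ex]
u_n(0,x)=u_{0n}(x) &\mbox{in $\Om$,}\\[1ex]
u_n(t,x)=0 &\mbox{on $\Gamma$.}
\end{array}\right.
\end{equation}
The lower order term is a bounded Carath\'eodory function. Hence the classical theory \cite{lions} gives a weak solution $u_n\in L^p(0,T;W^{1,p}_0(\Om))\cap C([0,T];L^2(\Om))$. That term is nonnegative and vanishes where $u_n\le0$, so
\begin{equation}\label{max}
0\le u_n\le\|u_{0n}\|_\infty+T\|f_n\|_\infty .
\end{equation}
We denote it by $H_n$, and we set $D_n=a(\D u_n)\cdot\D u_n$. Thus $0\le H_n\le g_n(u_n)D_n$.

Let $h\ge0$ be Lipschitz, nonincreasing and zero for large $s$, and put $\Theta(s)=\int_s^\infty E_nh$. Let $\vp\ge0$ be Lipschitz and zero near $\Gamma$. We test \eqref{pron} with $E_n(u_n)h(u_n)\vp$. Since $E_n'=-g_nE_n$, the term $H_n$ is absorbed, and for $0\le t_1<t_2\le T$ we obtain
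\begin{multline}\label{super}
\Big[\int_\Om\Theta(u_n)\vp\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Om E_n(u_n)\big(|h'(u_n)|D_n+h(u_n)f_n\big)\vp\\
\le\int_{t_1}^{t_2}\!\!\int_\Om\big(\Theta(u_n)\vp'+E_n(u_n)h(u_n)\,a(\D u_n)\cdot\D\vp\big).
\end{multline}
This is the weighted form of the Cole--Hopf transformation used in \cite{dop} for $g(s)=B/s$.

\subsection{A priori estimates}

Let $M=\|u_0\|_{L^1(\Om)}+\|f\|_{L^1(Q)}$.

\begin{lemma}\label{base}
There are numbers $\varpi_k\to0$ such that, for all $n$ and $k$,
\begin{gather}
\sup_t\int_\Om u_n(t)\le M,\qquad \int_QH_n\le M,\qquad \alpha\int_Q|\D T_k(u_n)|^p\le Mk,\label{b1}\\
\sup_t\int_\Om(u_n(t)-k-1)^+\le\varpi_k,\qquad\int_{\{k<u_n<k+1\}}D_n\le\varpi_k.\label{b2}
\end{gather}
Along a subsequence, $u_n\to u$ and $\D u_n\to\D u$ a.e.\ in $Q$, and $T_k(u_n)\rightharpoonup T_k(u)$ in $L^p(0,T;W^{1,p}_0(\Om))$. The function $u$ satisfies \eqref{tail}, and $H(u,\D u)\in L^1(Q)$.
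\end{lemma}

\begin{proof}
The test function $T_k(u_n)$ gives the last bound in \eqref{b1}. Dividing by $k$ and letting $k\to0$ gives the other two. The test function $T_1(G_k(u_n))$ gives \eqref{b2} with
$$
\varpi_k=\int_\Om(u_0-k)^++\sup_n\int_{\{u_n>k\}}f,
$$
which tends to zero because $|\{u_n>k\}|\le TM/k$.

The sequence $S_k(u_n)$ is bounded in $L^p(0,T;W^{1,p}_0(\Om))$, and its time derivative is bounded in $L^{p'}(0,T;W^{-1,p'}(\Om))+L^1(Q)$. By \cite[Corollary 4]{simon} it is relatively compact in $L^1(Q)$. By \eqref{b2}, a subsequence of $u_n$ converges to some $u$ in $L^1(Q)$ and a.e., and the truncations converge weakly.

For the gradients we argue as in \cite{bg}. Testing the difference of two equations with $T_\eps(u_n-u_m)$ gives
$$
\int_{\{|u_n-u_m|<\eps\}}\big(a(\D u_n)-a(\D u_m)\big)\cdot\D(u_n-u_m)\le3M\eps .
$$
So the integrand tends to zero in measure on $Q$ as $n,m\to\infty$. By \eqref{b1}, $|\{|\D u_n|>L\}|\to0$ as $L\to\infty$, uniformly in $n$. For a.e.\ $(t,x)$, the left side of \eqref{a2} has a positive minimum on $\{|\xi|,|\xi_*|\le L,\ |\xi-\xi_*|\ge1/L\}$. It follows that $\D u_n$ is a Cauchy sequence in measure, and the weak convergence of the truncations identifies its limit as $\D u$.

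Finally, along a further subsequence, $H_n\to H(u,\D u)$ a.e.\ on $\{u>0\}$, while $H(u,\D u)=0$ on $\{u=0\}$. The last two assertions follow from Fatou's lemma.
\end{proof}

\section{Proof of Theorem \ref{ex}: estimates near the singularity}\label{s3}

The central estimate of the paper is the following.

\begin{proposition}\label{pos}
In case {\rm(ii)} with $p\ge2$, and in case {\rm(iii)}, for each $\omega\subset\subset\Om$ there is $c_\omega>0$ such that $u_n\ge c_\omega$ a.e.\ in $Q_\omega$ for all $n$.
\end{proposition}

We need two standard tools, see \cite[Chapter I]{dib}. First, if $z$ vanishes on the lateral boundary of a cylinder, then
\begin{equation}\label{gn}
\iint|z|^\sigma\le C(N,p)\Big(\sup_t\int z^2\Big)^{p/N}\iint|\D z|^p,\qquad\sigma=p\,\frac{N+2}N .
\end{equation}
Second, if $0\le Y_{i+1}\le Ab^iY_i^{1+\kappa}$ with $b>1$, $\kappa>0$ and $Y_0\le A^{-1/\kappa}b^{-1/\kappa^2}$, then $Y_i\to0$. With them we treat a single interval of levels.

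\begin{lemma}\label{window}
There is $\nu=\nu(N,p,\alpha,\beta)\in(0,1)$ with the following property. Let $0<\delta\le k$, $\int_{k-\delta}^kg_n\le1$, $B_\rho(y)\subset\subset\Om$ and $0\le t_1<t_2\le T$. Assume that
$$
u_n\ge k-\delta\ \mbox{ in $(t_1,t_2)\times B_\rho(y)$},\qquad u_n(t_1)\ge k\ \mbox{ in $B_\rho(y)$},
$$
and that one of the following holds:
\begin{enumerate}
\item[(a)] $p>2$ and $t_2-t_1\le\nu\delta^{2-p}\rho^p$;
\item[(b)] $f_n\ge\delta^{p-1}/(\nu\rho^p)$ in $(t_1,t_2)\times B_\rho(y)$.
\end{enumerate}
Then $u_n(t)\ge k$ a.e.\ in $B_{\rho/2}(y)$ for every $t\in[t_1,t_2]$.
\end{lemma}

\begin{proof}
Use \eqref{super} with $h(s)=(k-s)^+/E_n(k)$ and $\vp=\eta^p$, noting that $1\le E_n/E_n(k)\le\e$ on $[k-\delta,k]$. Write $v=(k-u_n)^+/\delta$ in the variables $(x-y)/\rho$ and $(t-t_1)/(\delta^{2-p}\rho^p)$. Then $0\le v\le1$ on a cylinder $(0,\tau)\times B_1$, and $v(0)=0$. By \eqref{a1} and Young's inequality,
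\begin{equation}\label{cacc}
\sup_t\int v^2\eta^p+\iint\big(|\D v|^p+\Lambda v\big)\eta^p\le C\iint\big(v^p|\D\eta|^p+v^2|\eta'|\big)
\end{equation}
on $(0,t_0)\times B_1$, for every $t_0\le\tau$ and every Lipschitz cut-off $0\le\eta\le1$ vanishing for $|x|=1$. In case (a) we have $\Lambda=0$ and $\tau\le\nu$. In case (b) we have $\Lambda=1/\nu$.

Let $\rho_i=\frac12+2^{-i-1}$, fix $t_0\in(0,\tau]$, and set
$$
\begin{array}{llll}
Q_i=(0,t_0)\times B_{\rho_i}, & m=p, & d=2 &\mbox{in case (a),}\\[.5ex]
Q_i=((t_0-\rho_i)^+,t_0)\times B_{\rho_i}, & m=\min\{p,2\}, & d=1 &\mbox{in case (b).}
\end{array}
$$
Choose $\eta=1$ on $Q_{i+1}$ and $\eta=0$ outside $Q_i$ for $0<t<t_0$, with $|\D\eta|+|\eta'|\le C2^i$. In case (a) take $\eta$ independent of $t$. Put $Y_i=\iint_{Q_i}v^m$. The right side of \eqref{cacc} is at most $X_i=C2^{pi}Y_i$. From \eqref{cacc}, and from \eqref{gn} applied to $v\eta^p$, we get in both cases
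$$
\iint_{Q_{i+1}}v^d\le\nu X_i,\qquad\iint_{Q_{i+1}}v^\sigma\le CX_i^{1+p/N}.
$$
Since $d<m<\sigma$, we can write $m=\vartheta d+(1-\vartheta)\sigma$ with $0<\vartheta<1$. H\"older's inequality gives
$$
Y_{i+1}\le C\nu^\vartheta(2^{pi}Y_i)^{1+\kappa},\qquad\kappa=(1-\vartheta)p/N .
$$
As $Y_0\le|B_1|$, we have $Y_i\to0$ if $\nu$ is small. Since $t_0$ is arbitrary, $v=0$ a.e.\ in $(0,\tau)\times B_{1/2}$. Continuity of $u_n$ in $L^2(\Om)$ gives the conclusion at every time.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pos}]
Fix a ball $B_R=B_R(x_0)\subset\subset\Om$. Choose $c\in(0,1]$ with $u_0\ge c$ in $B_R$, and in case (iii) also $f\ge c$ in $(0,T)\times B_R$. The same bounds hold for $u_{0n}$ and $f_n$. It suffices to bound $u_n$ from below in $(0,T)\times B_{R/2}$. Steps 1 and 2 cover case (ii) with $p>2$ and case (iii).

{\bf Step 1.} Propagation in cones. Let $\lambda=R/(4T)$ and
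$$
\mathcal C(\varrho)=\{(t,x):\ 0<t<T,\ |x-x_0|<\varrho-\lambda t\}.
$$
Set $r=\frac1{p-1}$, $C_0=(\nu\lambda)^{-r}$ in case (ii), and $r=\frac1p$, $C_0=(\nu c)^{-r}$ in case (iii). In both cases $r<1$. We claim that if $\varrho\le R$, $0<\delta\le k\le c$ and $\int_{k-\delta}^kg_n\le1$, then
\begin{equation}\label{cone}
u_n\ge k-\delta\ \mbox{ in $\mathcal C(\varrho)$}\quad\Longrightarrow\quad u_n\ge k\ \mbox{ in $\mathcal C(\varrho-2C_0\delta^{1-r})$}.
\end{equation}

Put $\rho=C_0\delta^{1-r}$ and $t_i=\min\{i\rho/\lambda,T\}$. In case (ii) we have $\rho/\lambda=\nu\delta^{2-p}\rho^p$, and in case (iii) we have $c=\delta^{p-1}/(\nu\rho^p)$. So (a) or (b) of Lemma \ref{window} holds on each interval $(t_i,t_{i+1})$.

Suppose that $t_i<T$ and $u_n(t_i)\ge k$ in $B_{\varrho-(i+1)\rho}$, which is true for $i=0$. (Balls of nonpositive radius are empty.) The cylinder $(t_i,t_{i+1})\times B_{\varrho-(i+1)\rho}$ lies in $\mathcal C(\varrho)$. We apply the lemma to the balls $B_\rho(y)$ with $y\in B_{\varrho-(i+2)\rho}$, and get
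$$
u_n(t)\ge k\quad\mbox{in $B_{\varrho-(i+2)\rho}$, for $t_i\le t\le t_{i+1}$.}
$$
By induction this holds for all such $i$. These cylinders cover $\mathcal C(\varrho-2\rho)$, which proves \eqref{cone}.

{\bf Step 2.} Summation over the levels. By Lemma \ref{conds}(b) there is $j_0$, independent of $n$, such that
$$
s_{j_0}\le c,\qquad 2C_0\sum_{j\ge j_0}\delta_j^{1-r}\le\frac R4 .
$$
Given $n$, take $J>j_0$ with $s_J\le\frac1n$, so that $g_n=0$ on $[0,s_J]$. Starting from $u_n\ge0$ in $\mathcal C(R)$, apply \eqref{cone} first with $k=\delta=s_J$, and then with $(k,\delta)=(s_j,\delta_j)$ for $j=J-1,\dots,j_0$. Since $s_J^{1-r}\le\sum_{j\ge J}\delta_j^{1-r}$, the total loss of radius is at most $R/4$. Hence $u_n\ge s_{j_0}$ in $\mathcal C(3R/4)$, which contains $(0,T)\times B_{R/2}$.

{\bf Step 3.} Case (ii) with $p=2$. Here $b(s)=\int_0^sE$ is finite, by Lemma \ref{conds}(a). Let $b_n(s)=\int_0^sE_n$. On $B_R$ define $z=b_n(T_c(u_n))$ for $t>0$ and $z=b_n(c)$ for $t\le0$. Use \eqref{super} with $h(s)=T_1((c-s)^+/\eps)$ and let $\eps\to0$. We find that
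$$
z'-\dive\tilde a(t,x,\D z)\ge0\quad\mbox{in $(-T,T)\times B_R$},
$$
where $\tilde a(\xi)=E_n(u_n)\,a(\xi/E_n(u_n))$ for $t>0$ and $\tilde a(\xi)=\alpha\xi$ for $t\le0$. The field $\tilde a$ satisfies \eqref{a1} with $p=2$.

The weak Harnack inequality \cite{tru} states that, for a nonnegative supersolution $z$ of such an equation, the mean of $z$ over $(-\frac T2,-\frac T4)\times B_{R/2}$ is at most $C$ times its essential infimum over $(0,T)\times B_{R/2}$, with $C=C(N,\alpha,\beta,T,R)$. On the latter set we thus have $b(u_n)\ge z\ge b_n(c)/C\ge c/C$. Since $b(0^+)=0$, this is the required bound.
\end{proof}

In case (i) the solution may vanish, and we need instead to show that no mass is lost at the level zero. The next statement covers all cases. Note that for $p\le2$, (ii) is contained in (i).

\begin{lemma}\label{noflux}
In each case of Theorem \ref{ex} there are nondecreasing $C^1$ functions $\psi_\eps:[0,\infty)\to[0,1]$, $0<\eps<1$, equal to $0$ near $0$ and to $1$ on $[\eps,\infty)$, such that for every $\omega\subset\subset\Om$
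\begin{equation}\label{nf}
\lim_{\eps\to0}\ \limsup_{n\to\infty}\int_{Q_\omega}\big[\psi_\eps'(u_n)E(u_n)D_n+(1-\psi_\eps(u_n))f_n\big]=0 .
\end{equation}
\end{lemma}

\begin{proof}
When Proposition \ref{pos} applies, the integral vanishes for $\eps<c_\omega$, for any choice of $\psi_\eps$. So assume $\cond{r_0}$. By Lemma \ref{conds}(a), the functions
$$
b(s)=\int_0^sE,\qquad W(s)=\int_0^sE^{1/(p-1)}
$$
are finite. Use \eqref{super} with $h(s)=\int_{T_\eps(s)}^\eps E_n^{1/(p-1)}$ and $\vp=\eta^p$, where $\eta\in C^1_c(\Om)$, $0\le\eta\le1$ and $\eta=1$ on $\omega$. We have $h\le W(\eps)$, $\Theta\le W(\eps)b(\eps)$, and $E_n|h'|=E_n^{p'}$ on $[0,\eps)$. Young's inequality gives
\begin{equation}\label{small}
\int_{Q_\omega\cap\{u_n<\eps\}}E_n(u_n)^{p'}D_n+\int_{Q_\omega}E_n(u_n)h(u_n)f_n\le C\big(W(\eps)b(\eps)+W(\eps)^p\big),
\end{equation}
with $C$ independent of $n$ and $\eps$.

Fix a nondecreasing $\psi\in C^1$ with $\psi=0$ on $[0,\frac14]$ and $\psi=1$ on $[\frac12,\infty)$, and let $\psi_\eps=\psi(W/W(\eps))$. For large $n$ we have $E_n=E$ wherever $W\ge W(\eps)/4$. Therefore
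$$
\psi_\eps'E\le\frac{C}{W(\eps)}E_n^{p'}\chi_{[0,\eps)},\qquad 1-\psi_\eps\le\frac{2}{W(\eps)}E_nh .
$$
By \eqref{small}, the upper limit in \eqref{nf} is at most $C(b(\eps)+W(\eps)^{p-1})$, which tends to zero.
\end{proof}

\section{Proof of Theorem \ref{ex}: passing to the limit}\label{s4}

We obtain the equation from two opposite inequalities, each given by Fatou's lemma. This idea goes back to Boccardo, Murat and Puel \cite{bmp}, and was used for singular elliptic problems in \cite{b}.

We first record a chain rule. Let $v\in L^p(0,T;W^{1,p}(\Om))$, $v_0\in L^1(\Om)$, $F\in L^{p'}(Q)^N$, and $m\in L^1(Q_\omega)$ for all $\omega\subset\subset\Om$. For $\vp\in C^1_c([0,T)\times\Om)$ set
$$
\mathcal L(\vp)=\int_Q(-v\vp'+F\cdot\D\vp+m\vp)-\int_\Om v_0\vp(0).
$$
If $\Sigma\in C^2(\R)$ and $\Sigma'$, $\Sigma''$ are bounded, let $\mathcal L_\Sigma$ be the same functional with $v$, $v_0$, $F$, $m$ replaced by
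$$
\Sigma(v),\qquad\Sigma(v_0),\qquad\Sigma'(v)F,\qquad\Sigma'(v)m+\Sigma''(v)F\cdot\D v .
$$
Inequalities between functionals are understood on nonnegative $\vp$.

\begin{lemma}\label{chain}
\begin{enumerate}
\item[(a)] Let $\mu\ge0$ be a Radon measure on $[0,T)\times\Om$. If $\mathcal L\ge-\mu$ and $0\le\Sigma'\le A$, then $\mathcal L_\Sigma\ge-A\mu$.
\item[(b)] If $\mathcal L=0$, then $\mathcal L_\Sigma=0$. If moreover $v$ and $v_0$ are bounded, then $v\in C([0,T];L^1(\Om))$ and $v(0)=v_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t<0$ extend $v$ by $v_0$, and $F$, $m$, $\mu$ by zero. Denote mollification in $x$ by a subscript $\rho$, and let $w_\rho=\dive F_\rho-m_\rho$.

In (a), for fixed $x$ with $\operatorname{dist}(x,\partial\Om)>\rho$ we have $v_\rho'\ge w_\rho-\mu_\rho$ on $(-\infty,T)$. So $v_\rho(\cdot,x)$ has locally bounded variation. By the one-dimensional chain rule, $\Sigma(v_\rho)'=\bar\sigma\,v_\rho'$, where $0\le\bar\sigma\le A$ and $\bar\sigma=\Sigma'(v_\rho)$ except at the jump points. Hence
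$$
\Sigma(v_\rho)'\ge\Sigma'(v_\rho)w_\rho-A\mu_\rho .
$$
Multiply by $\vp$, integrate by parts and let $\rho\to0$. Locally in space, $v_\rho$, $\D v_\rho$ converge in $L^p$, $F_\rho$ in $L^{p'}$ and $m_\rho$ in $L^1$, which gives (a).

In (b), $v_\rho$ is absolutely continuous in $t$ and $v_\rho'=w_\rho$, so the same computation gives equality. If $v$ and $v_0$ are bounded, test the equation for $v_\rho-v_{\tilde\rho}$ with $(v_\rho-v_{\tilde\rho})\eta$, where $0\le\eta\in C^1_c(\Om)$. This shows that $v_\rho$ is a Cauchy family in $C([0,T];L^2(\omega))$ for each $\omega\subset\subset\Om$. Boundedness then gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
Let $u$ be given by Lemma \ref{base}, write $H=H(u,\D u)$, and let $0\le\vp\in C^1_c([0,T)\times\Om)$. For $S\in\mathcal S$ split
$$
R_S(\vp)=L_S(\vp)+\int_Q\big(S''(u)D+S'(u)H\big)\vp .
$$
Test \eqref{pron} with $S'(u_n)\vp$. By Lemma \ref{base}, $S'(u_n)a(\D u_n)$ converges weakly in $L^{p'}(Q)^N$ to $S'(u)a(\D u)$, and so
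\begin{equation}\label{lim}
L_S(\vp)+\lim_{n\to\infty}\int_Q\big(S''(u_n)D_n+S'(u_n)H_n\big)\vp=0 .
\end{equation}

{\bf Step 1.} $R_S\ge0$ if $S'\ge0$ and $S'$ is supported in some $[\eps_0,k]$, $0<\eps_0<1\le k$.

For $\eps<\eps_0$ define $P\in\mathcal S$ by $P'=\psi_\eps ES_k'$. Then
$$
P''(u_n)D_n+P'(u_n)H_n=\psi_\eps'(u_n)E(u_n)D_n-\Pi_n,
$$
where
$$
\Pi_n=(\psi_\eps E|S_k''|)(u_n)D_n+P'(u_n)\big(g(u_n)D_n-H_n\big)\ge0 .
$$
Since $\psi_\eps$ vanishes near $0$, $\Pi_n$ converges a.e.\ in $Q$ to the same expression for $u$. The sequence $\psi_\eps'(u_n)E(u_n)D_n$ is bounded in $L^1(Q)$; let $\mu_\eps$ be a weak-$*$ limit point among Radon measures on $[0,T)\times\Om$. By \eqref{lim} and Fatou's lemma, $R_P\ge-\mu_\eps$.

Now $P'>0$ near $[\eps_0,k]$, and $P'\ge E(k)$ on this interval. Hence $S=\Sigma\circ P$, where $\Sigma\in C^2(\R)$, $\Sigma'$ has compact support, and $0\le\Sigma'\le A=\|S'\|_\infty/E(k)$. Apply Lemma \ref{chain}(a) with
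$$
v=P(u),\quad v_0=P(u_0),\quad F=P'(u)a(\D u),\quad m=P''(u)D+P'(u)(H-f).
$$
Here $\mathcal L=R_P$ and $\mathcal L_\Sigma=R_S$, so $R_S\ge-A\mu_\eps$. The constant $A$ does not depend on $\eps$, and $\int\vp\,d\mu_\eps\to0$ by \eqref{nf}. This proves the claim.

{\bf Step 2.} $R_S\ge0$ for every nondecreasing $S\in\mathcal S$.

Since $E\ge1$ on $(0,1)$, \eqref{nf} and Fatou's lemma give
$$
\lim_{\eps\to0}\int_Q\psi_\eps'(u)D\vp=0,\qquad f=0\ \mbox{ a.e.\ on $\{u=0\}$}.
$$
Also $\D u=0$ and $H=0$ a.e.\ on $\{u=0\}$. Define $S^\eps\in\mathcal S$ by $(S^\eps)'=\psi_\eps S'$. These facts and dominated convergence give $R_{S^\eps}(\vp)\to R_S(\vp)$, and $R_{S^\eps}(\vp)\ge0$ by Step 1.

{\bf Step 3.} $R_S=0$ for every $S\in\mathcal S$.

Use \eqref{lim} for $S_k$, with \eqref{b2} for the term in $S_k''$ and Fatou's lemma for the term in $H_n$. Since $S_k''(u)D\le0$, we get $R_{S_k}(\vp)\le2\varpi_k\|\vp\|_\infty$. Let $S\in\mathcal S$ with $|S'|\le1$. For large $k$ both $S_k+S$ and $S_k-S$ are nondecreasing. By Step 2,
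$$
|R_S(\vp)|\le R_{S_k}(\vp)\le2\varpi_k\|\vp\|_\infty\to0 .
$$
By linearity, $R_S(\vp)=0$ for all $S$ and all test functions.

{\bf Step 4.} Conclusion. By Lemma \ref{chain}(b), $S_k(u)\in C([0,T];L^1(\Om))$, with initial value $S_k(u_0)$. By \eqref{b2}, $S_k(u)\to u$ in $L^\infty(0,T;L^1(\Om))$. Thus $u\in C([0,T];L^1(\Om))$ and $u(0)=u_0$, so $u$ is a solution. Local positivity and boundedness follow from Proposition \ref{pos} and \eqref{max}.
\end{proof}

\section{Proof of Theorem \ref{nonex}}\label{s5}

Throughout this section \eqref{Hlow} holds and $u$ is any solution of \eqref{pro}. We begin with an inequality valid up to the boundary.

\begin{lemma}\label{global}
Let $\theta\in C^1([0,\infty))$ be bounded, nonnegative and zero near $0$, with $\theta'+g\theta\ge0$. Let $\Theta(s)=\int_0^s\theta$. Then, for $0<t<T$,
$$
\int_\Om\Theta(u(t))+\int_0^t\!\!\int_\Om(\theta'+g\theta)(u)\,D\le\int_\Om\Theta(u_0)+\int_Qf\theta(u).
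$$
\end{lemma}

\begin{proof}
The function $v=S_{k+1}(u)$ is bounded and belongs to $L^p(0,T;W^{1,p}_0(\Om))$. It solves $v'-\dive F+m=w$, where
$$
F=S_{k+1}'(u)a(\D u),\qquad m=S_{k+1}'(u)H\ge0,\qquad w=S_{k+1}'(u)f-S_{k+1}''(u)D\in L^1(Q).
$$
Denote the Steklov averages $\frac1\tau\int_t^{t+\tau}$ by a subscript $\tau$. At each time $t<T-\tau$,
$$
\int_\Om\big(v_\tau'\phi+F_\tau\cdot\D\phi+m_\tau\phi\big)\le\int_\Om w_\tau\phi
$$
holds with equality for $\phi\in C^1_c(\Om)$. By approximation and Fatou's lemma, it holds as written for $0\le\phi\in W^{1,p}_0(\Om)\cap L^\infty(\Om)$.

Define $S\in\mathcal S$ by $S'=\theta S_k'$, and note that $S(v)=S(u)$ and $S'(v)=S'(u)$. Choose $\phi=S'(v_\tau)$, integrate in time and let $\tau\to0$, using Fatou's lemma again for $m_\tau$. We obtain
$$
\int_\Om S(u(t))+\int_0^t\!\!\int_\Om\big(S''(u)D+S'(u)H\big)\le\int_\Om S(u_0)+\int_QfS'(u).
$$
By \eqref{Hlow}, the second integrand is at least
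$$
S_k'(u)(\theta'+g\theta)(u)D-2\|\theta\|_\infty D\chi_{\{k<u<k+1\}}.
$$
Let $k\to\infty$ and use \eqref{tail}.
\end{proof}

Given $0\le\zeta\in C_c((0,1))$, set
$$
\theta(s)=E(s)\int_0^s\frac{\zeta^p}{E},\qquad Z(s)=\int_0^s\zeta .
$$
Then $\theta'+g\theta=\zeta^p$, and $\theta\le\theta(1)$ on $[1,\infty)$. Lemma \ref{global} bounds $\alpha\int_Q|\D Z(u)|^p$. Since $Z(u)\in L^p(0,T;W^{1,p}_0(\Om))$, the Poincar\'e inequality gives, for every $s>0$,
\begin{equation}\label{poin}
Z(s)^p\,|\{u>s\}|\le C\Big(\int_\Om\Theta(u_0)+\int_Qf\theta(u)\Big),
\end{equation}
where $C$ does not depend on $\zeta$.

\begin{proof}[Proof of {\rm(ii)}]
Take $\zeta$ supported in $(0,\frac12)$ with $\zeta\le\ell^{-1/(p-1)}$, so that $\zeta^p\ell\le\zeta$. By Fubini's theorem, and since $V\ge\frac12$ on $(0,\frac12)$,
$$
\Theta(1)=\int_0^1\zeta^p\ell\le Z(1),\qquad\theta(1)=\int_0^1\frac{\zeta^p\ell}{V}\le2Z(1).
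$$
Hence $\Theta(u_0)\le(1+2u_0)Z(1)$. As $f=0$, \eqref{poin} gives, for $0<s<\frac12$,
$$
Z(s)^p\,|\{u>s\}|\le CZ(1)\le C\Big(Z(s)+\int_s^{1/2}\ell^{-1/(p-1)}\Big).
$$
Let $\zeta$ increase to $\ell^{-1/(p-1)}$ on $(0,\frac12)$. Since $\cond{1/(p-1)}$ fails, $Z(s)\to\infty$. As $p>1$, it follows that $|\{u>s\}|=0$. Thus $u\equiv0$, and $u_0=u(0)\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Here $\int_0^1g=\infty$, and $\sum_j\delta_j^{1-1/p}=\infty$ by Lemma \ref{conds}(b). Take $\zeta\le\delta_j^{-1/p}$ on each $I_j$. For $s\in I_j$ we have
$$
\theta(s)\le\sum_{i\ge j}\e^{j+1-i}\int_{I_i}\zeta^p\le5 .
$$
So $\theta\le5$ everywhere, and the right side of \eqref{poin} is bounded independently of $\zeta$. Let $\zeta$ increase a.e.\ to $\sum_j\delta_j^{-1/p}\chi_{I_j}$. Then $Z(s)\to\infty$ for every $s>0$, so $u\equiv0$. Hence $u_0\equiv0$, and $R_{S_1}=0$ gives $f\equiv0$.
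\end{proof}

For (i) we show that the set where $u$ is positive cannot expand. This phenomenon is known for equations such as $u'=u\Delta u-\gamma|\D u|^2$, see \cite{bdu}.

\begin{proof}[Proof of {\rm(i)}]
Let $K=K_1\times K_2\subset\Om$, where $K_1\subset\R$ is compact, nowhere dense and of positive measure, and $K_2\subset\R^{N-1}$ is a closed cube. Let $u_0=\frac12\chi_K$ and $f=0$. If $p\le2$ the result follows from (ii). So let $p>2$. Then $r_0=1$, and $V(0^+)=\infty$ by Lemma \ref{conds}(a). Lemma \ref{global}, with $\theta$ nondecreasing and positive exactly on $(\frac12,\infty)$, shows that $u\le\frac12$.

For $L\ge1$ choose $S\in\mathcal S$ with
$$
S(s)=\Big[\Big(1-\frac{\log V(s)}L\Big)^+\Big]^3\qquad\mbox{for $0<s\le\tfrac12$.}
$$
This function vanishes near $0$. Using $(\log V)'=-1/\ell$ and $\ell'=g\ell-1$, we find on $(0,\frac12]$
$$
0\le S'\ell\le\frac{12}L,\qquad S''+gS'\ge\frac{S'}\ell .
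$$
Let $0\le\eta\in C^1_c(\Om\setminus K)$, so that $S(u_0)\eta=0$. From $R_S=0$ and \eqref{Hlow},
$$
\int_\Om S(u(t))\eta^p+\alpha\int_0^t\!\!\int_\Om\frac{S'}{\ell}(u)|\D u|^p\eta^p\le p\beta\int_0^t\!\!\int_\Om S'(u)|\D u|^{p-1}\eta^{p-1}|\D\eta| .
$$
Young's inequality and $\ell^{p-1}\le\ell$ give
$$
\int_\Om S(u(t))\eta^p\le C\int_Q(S'\ell^{p-1})(u)|\D\eta|^p\le\frac CL\int_Q|\D\eta|^p .
$$
As $L\to\infty$, $S(s)\to1$ for each $s\in(0,\frac12]$. Therefore $u(t)=0$ a.e.\ in $\Om\setminus K$.

For a.e.\ $t$ we have $u(t)\in W^{1,p}_0(\Om)$. On almost every line parallel to the first axis, $u(t)$ is then continuous and vanishes on a dense set. Hence $u\equiv0$, which contradicts $u(0)=u_0$.
\end{proof}

\section{Some examples}\label{s6}

\begin{example}\label{power}
Let $g(s)=Bs^{-\gamma}$. For $r<1$, Lemma \ref{conds}(c) shows that $\cond r$ holds if and only if $\gamma r<1$. For $r\ge1$ we use Lemma \ref{conds}(a). On $(0,1)$ the function $E$ is bounded if $\gamma<1$, equals $s^{-B}$ if $\gamma=1$, and is not integrable if $\gamma>1$. So $\cond r$ holds if and only if $\gamma<1$, or $\gamma=1$ and $Br<1$. This gives the table in the Introduction.

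At the critical power, let $p>2$ and $g(s)=s^{1-p}|\log s|^{-\kappa}$ near $0$. Then $\cond{1/(p-1)}$ holds if and only if $\kappa>p-1$.
\end{example}

\begin{example}
Let $r<1$. Multiplying $g$ by a positive integer splits each $I_j$ into that number of intervals, so it does not affect the convergence of $\sum\delta_j^{1-r}$. Since $\ell$ decreases when $g$ increases, $\cond r$ is invariant under multiplication of $g$ by any positive constant. Hence, if only
$$
c_1g(s)|\xi|^p\le H(t,x,s,\xi)\le c_2g(s)|\xi|^p,\qquad c_1,c_2>0,
$$
the conditions in (iii), and in (ii) for $p>2$, are still necessary and sufficient.
\end{example}

\begin{example}
Without monotonicity, $\cond r$ cannot be replaced by $\int_0^1g^r<\infty$. Fix $r<1$ and let $\delta_j=c(j+1)^{-1/(1-r)}$, with $c$ such that $\sum\delta_j=1$. On the corresponding interval $I_j$, let $g$ be a continuous bump of integral one, supported in a compact subinterval of length at most $2^{-j}$. Then $\int_0^1g^r\le\sum_j2^{-j(1-r)}<\infty$, while $\sum_j\delta_j^{1-r}=\infty$.
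\end{example}

\begin{thebibliography}{99}

\bibitem{ads} S. N. Antontsev, J. I. D\'iaz, S. Shmarev, \emph{Energy Methods for Free Boundary Problems}, Birkh\"auser, 2002.

\bibitem{a6} D. Arcoya, J. Carmona, T. Leonori, P. J. Mart\'inez-Aparicio, L. Orsina, F. Petitta, \emph{Existence and nonexistence of solutions for singular quadratic quasilinear equations}, J. Differential Equations 246 (2009), 4006--4042.

\bibitem{bdu} M. Bertsch, R. Dal Passo, M. Ughi, \emph{Discontinuous ``viscosity'' solutions of a degenerate parabolic equation}, Trans. Amer. Math. Soc. 320 (1990), 779--798.

\bibitem{bm} D. Blanchard, F. Murat, \emph{Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness}, Proc. Roy. Soc. Edinburgh Sect. A 127 (1997), 1137--1152.

\bibitem{b} L. Boccardo, \emph{Dirichlet problems with singular and gradient quadratic lower order terms}, ESAIM Control Optim. Calc. Var. 14 (2008), 411--426.

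\bibitem{bg} L. Boccardo, T. Gallou\"et, \emph{Nonlinear elliptic equations with right hand side measures}, Comm. Partial Differential Equations 17 (1992), 641--655.

\bibitem{bmp} L. Boccardo, F. Murat, J.-P. Puel, \emph{Existence de solutions non born\'ees pour certaines \'equations quasi-lin\'eaires}, Portugal. Math. 41 (1982), 507--534.

\bibitem{cv} E. Chasseigne, J. L. V\'azquez, \emph{Theory of extended solutions for fast-diffusion equations in optimal classes of data. Radiation from singularities}, Arch. Ration. Mech. Anal. 164 (2002), 133--187.

\bibitem{dop} A. Dall'Aglio, L. Orsina, F. Petitta, \emph{Existence of solutions for degenerate parabolic equations with singular terms}, Nonlinear Anal. 131 (2016), 273--288; arXiv:1506.03674.

\bibitem{dib} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.

\bibitem{ees} M. El Ouardy, Y. El Hadfi, A. Sbai, \emph{Degenerate singular parabolic problems with natural growth}, Opuscula Math. 44 (2024), 471--503.

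\bibitem{gk} B. H. Gilding, R. Kersner, \emph{Travelling Waves in Nonlinear Diffusion-Convection Reaction}, Birkh\"auser, 2004.

\bibitem{lions} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{mo} M. Magliocca, F. Oliva, \emph{On some parabolic equations involving superlinear singular gradient terms}, arXiv:2101.05196.

\bibitem{m} P. J. Mart\'inez-Aparicio, \emph{Singular Dirichlet problems with quadratic gradient}, Boll. Unione Mat. Ital. (9) 2 (2009), 559--574.

\bibitem{mape} P. J. Mart\'inez-Aparicio, F. Petitta, \emph{Parabolic equations with nonlinear singularities}, Nonlinear Anal. 74 (2011), 114--131.

\bibitem{mm} R. Mecheter, F. Mokhtari, \emph{Existence results for some nonlinear parabolic equations with degenerate coercivity and singular lower-order terms}, Math. Bohem. 148 (2023), no. 4.

\bibitem{mp} S. Moll, F. Petitta, \emph{Large solutions for nonlinear parabolic equations without absorption terms}, J. Funct. Anal. 262 (2012), 1566--1602.

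\bibitem{simon} J. Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{tru} N. S. Trudinger, \emph{Pointwise estimates and quasilinear parabolic equations}, Comm. Pure Appl. Math. 21 (1968), 205--226.

\bibitem{xly} L. Xia, Q. Liu, Z. Yao, \emph{Existence of the maximal weak solution for a class of singular parabolic equations}, J. Math. Anal. Appl. 387 (2012), 439--446.

\bibitem{xy} L. Xia, Z. Yao, \emph{Existence, uniqueness and asymptotic behavior of solutions for a singular parabolic equation}, J. Math. Anal. Appl. 358 (2009), 182--188.

\end{thebibliography}

\end{document}
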